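# The pluripotential-theoretic stability threshold equals the delta invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia introduced a stability threshold $\delta_{\rm pp}$, defined by singularities of quasi-plurisubharmonic functions. He proved that it equals the delta invariant for anticanonically polarized Fano $n$-folds with $\delta<\frac{n+1}{n}$. We prove $\delta_{\rm pp}=\delta$ for every big class on every compact Kähler manifold. We show that the infimum defining $\delta_{\rm pp}$ is attained for every big line bundle, and we classify the minimizers for ample ones. This proves one half of a conjecture of Xia. We disprove the other half.

## 1. Introduction

### 1.1. Definitions

Let $X$ be a connected compact Kähler manifold of dimension $n$. Let $\alpha$ be a big $(1,1)$-class with smooth representative $\theta$, and put $V=\operatorname{vol}(\alpha)$.

A *model* is a projective bimeromorphic morphism $Y\to X$ with $Y$ smooth. We usually omit pullbacks from the notation. For a prime divisor $E$ on a model, $A(E)$ is its log discrepancy and $\nu_E$ is the generic Lelong number along $E$, normalized by $\nu_E(\log|g|^2)=\operatorname{ord}_E g$. Products of currents are non-pluripolar, and $\langle\cdot\rangle$ is the movable intersection product. The delta invariant is
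$$
\delta(\alpha)=\inf_E\frac{A(E)}{S(E)},\qquad S(E)=\frac1V\int_0^\infty\operatorname{vol}(\alpha-tE)\,dt .
$$

For $u\in\operatorname{PSH}(X,\theta)$ and a model $Y$, put
$$
\operatorname{div}_Yu=\sum_{E\subset Y}\nu_E(u)E,\qquad P_Y(u)=\alpha-\operatorname{div}_Yu,\qquad \Lambda_Y(u)=K_{Y/X}+\operatorname{red}\operatorname{div}_Yu .
$$
Xia's entropy of $u$ is
$$
\operatorname{Ent}(u)=\frac nV\liminf_Y\,\langle P_Y(u)^{n-1}\rangle\cdot\Lambda_Y(u).
$$
The intersection number is a possibly infinite sum of nonnegative terms.

Call a quasi-psh function $\psi$ *admissible* if it has a nonzero Lelong number. For $\tau\ge0$ define
$$
\psi_\tau={\sup}^*\{u\in\operatorname{PSH}(X,\theta):u\le0,\ \nu_E(u)\ge\tau\nu_E(\psi)\text{ for all }E\},
$$
and let $T=\sup\{\tau:\psi_\tau\not\equiv-\infty\}$. This is Xia's test curve $\psi^+_\bullet$. Set
$$
H(\psi)=\int_0^T\operatorname{Ent}(\psi_\tau)\,d\tau,\qquad
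J(\psi)=\frac nV\int_0^T\Big(\int_X\theta\wedge\theta_{\psi_\tau}^{n-1}-\int_X\theta_{\psi_\tau}^n\Big)d\tau,
$$
$$
\delta_{\rm pp}(\alpha)=\inf_{\psi\text{ admissible}}H(\psi)/J(\psi).
$$
When $\theta$ is Kähler this is the definition in [Xia], where the integrands vanish outside $[0,T]$. Our estimates for $\operatorname{Ent}(\psi_\tau)$ hold pointwise almost everywhere, so $H$ may be read as either an upper or a lower integral.

### 1.2. Previous results

For an ample line bundle $L$, Xia [Xia, Theorem 1.1] proved $\delta_{\rm pp}\ge\delta$. He proved equality when $X$ is Fano, $L=-K_X$ and $\delta<\frac{n+1}n$, using the divisorial minimizers of Liu–Xu–Zhuang [LXZ]. To my knowledge this remains the best comparison of the two invariants. He also conjectured:

* **(C1)** If $\delta_{\rm pp}\le1$, then $\delta_{\rm pp}$ has a minimizer.
* **(C2)** If $X$ is Fano, $L=-K_X$ and $\delta<1$, then the pluricomplex Green function of McCleerey–Tosatti [MT] is a minimizer.

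He proved (C1) in the anticanonical Fano case. He also asked how $\delta_{\rm pp}$ relates to the analytic threshold $\delta^A$ for transcendental Kähler classes [Xia, §9.2].

More is known about $\delta$ itself. It is computed by a quasi-monomial valuation for ample line bundles [BlJ, Xu] and for big ones [Pe, KL]. Darvas–Zhang studied it in big classes [DZ1] and proved $\delta^A=\delta$ in the Kähler setting [DZ2].

### 1.3. New results

Let $c(\psi)=\inf_EA(E)/\nu_E(\psi)$ be the log canonical threshold of $\psi$.

**Theorem A.** *For every big class $\alpha$ on a compact Kähler manifold,*
$$\delta_{\rm pp}(\alpha)=\delta(\alpha).$$
*More precisely:*

1. *Every admissible $\psi$ satisfies $H(\psi)\ge c(\psi)\ge\delta(\alpha)J(\psi)$.*
2. *For every prime divisor $E$ over $X$ whose centre is a point, there is an admissible $\psi$, locally bounded away from that point, with $H(\psi)=A(E)$ and $J(\psi)=S(E)$.*

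Together with [DZ2], this gives $\delta_{\rm pp}=\delta^A$ for every Kähler class, which answers Xia's question.

**Theorem B.** *Let $L$ be a big line bundle on a projective manifold $X$.*

1. *The infimum $\delta_{\rm pp}(L)$ is attained. Every quasi-monomial valuation $v$ computing $\delta(L)$ gives a minimizer*
$$\psi_v=\max_{1\le j\le p}\ v(s_j)^{-1}\log|s_j|^2,$$
*where the $s_j$ are sections of a Hermitian line bundle.*
2. *If $L$ is ample, then $v\mapsto\psi_v$ is a bijection from the valuations computing $\delta(L)$ to the minimizers of $\delta_{\rm pp}(L)$. Here two functions are identified when all their numbers $\nu_E$ agree.*

Thus (C1) holds, with no bound on $\delta_{\rm pp}$. The proof rests on a local finite generation theorem for minimizing valuations of arbitrary big line bundles (Theorem 5.1).

**Theorem C.** *Conjecture (C2) is false for the blow-up of $\mathbb P^2$ at two points, for every choice of reference Kähler form.*

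Theorem A uses neither the minimal model program nor non-Archimedean pluripotential theory. For nonprojective $X$ it uses Tosatti's preprint [To]. Theorem B uses Chen's preprint [Ch] and, when $L$ is not ample, [Pe] or [KL]. We do not address the existence of minimizers in transcendental classes.

## 2. Tools

**(V1) Volumes** [Bou, BDPP, BEGZ]. The volume is continuous, invariant under pullback to models, and does not decrease when a pseudoeffective class is added. Its $n$-th root is concave on the big cone. It agrees with the algebraic volume for $\mathbb R$-divisors on projective manifolds.

Let $\beta$ be big. Every closed positive current in $\beta$ has non-pluripolar mass at most $\operatorname{vol}(\beta)$. A current with minimal singularities attains this mass, and its $(n-1)$-st power represents $\langle\beta^{n-1}\rangle$. There are Fujita approximations $\mu_j^*\beta=\beta_j+N_j$, with $\beta_j$ nef and $N_j$ effective, such that $\beta_j^n\to\operatorname{vol}(\beta)$ and $\mu_{j*}\beta_j^{n-1}\to\langle\beta^{n-1}\rangle$.

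Subtracting finite partial sums of $\operatorname{div}_Yu$ from $\theta_u$ and passing to the limit gives
$$
\operatorname{vol}P_Y(u)\ge\int_X\theta_u^n. \tag{1}
$$

**(V2) Morse inequality and differentiability.** If $a,b$ are nef, then $\operatorname{vol}(a-b)\ge a^n-n\,a^{n-1}\cdot b$. If $\beta$ is big, then
$$\tfrac{d}{ds}\big|_{s=0}\operatorname{vol}(\beta+s\gamma)=n\langle\beta^{n-1}\rangle\cdot\gamma .$$
In particular $\operatorname{vol}(\beta)=\langle\beta^{n-1}\rangle\cdot\beta$. See [BFJ] for divisor classes, [WN] for projective manifolds, and [To, Theorem 1.1, Corollary 1.2] in general.

**(V3) Masses.** Mixed non-pluripolar masses are monotone in the singularity type [DDL1]. If $u'\le u$ are $\theta$-psh, $0<\epsilon<1$, and $\int\theta_{u'}^n>(1-\epsilon^n)\int\theta_u^n$, then
$$
u'\ge(1-\epsilon)u+\epsilon w\quad\text{for some }w\in\operatorname{PSH}(X,\theta) \tag{2}
$$
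by [DDL2, Lemma 4.3].

If model potentials $u_k$ decrease to a potential $u$ of positive mass, then $\int\theta_{u_k}^n\to\int\theta_u^n$ [DDL2, Proposition 4.6]. By (2) and monotonicity, we then have $\int\omega\wedge\theta_{u_k}^{n-1}\to\int\omega\wedge\theta_u^{n-1}$ for every Kähler form $\omega$. By linearity, the same holds with $\theta$ in place of $\omega$.

**(V4) Demailly approximation** [Dem, DEL]. Let $\psi$ be quasi-psh and let $Y_k$ be a log resolution of the multiplier ideal $\mathcal I(2^k\psi)$. Write $\mathcal I(2^k\psi)\mathcal O_{Y_k}=\mathcal O(-2^kD_k)$. Then $D_k\le D_{k+1}$ on a common model, and
$$
\nu_E(\psi)-2^{-k}A(E)\le\operatorname{ord}_ED_k\le\nu_E(\psi)\quad\text{for all }E. \tag{3}
$$
There is a Kähler class $h$ on $X$ such that $h-D_k$ is nef for all $k$.

The next lemma follows the differentiability argument of [BFJ]. Its constant does not change when $h$ is pulled back to a higher model, which lets us control the lower limit in the definition of $\operatorname{Ent}$.

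**Lemma 2.1.** *Let $\beta,\gamma,h$ be classes on a compact Kähler $n$-fold. Assume that $\beta$ is big, that $h$ and $h+\gamma$ are nef, and that $h-\beta$ and $h-\gamma$ are pseudoeffective. Then for $0\le s\le1$,*
$$
\operatorname{vol}(\beta+s\gamma)\ge\operatorname{vol}(\beta)+ns\langle\beta^{n-1}\rangle\cdot\gamma-n3^{n-1}(h^n)s^2 .
$$

*Proof.* By Fujita approximation we may assume that $\beta$ is nef. Then $a=\beta+s(h+\gamma)$ is nef, and (V2) gives $\operatorname{vol}(\beta+s\gamma)\ge a^n-ns\,a^{n-1}\cdot h$. Expanding, we have $a^n\ge\beta^n+ns\,\beta^{n-1}\cdot(h+\gamma)$.

Products of nef classes are monotone for the pseudoeffective order. Since $\beta\le h$ and $h+\gamma\le2h$,
$$
a^{n-1}\cdot h\le\beta^{n-1}\cdot h+\big((1+2s)^{n-1}-1\big)h^n\le\beta^{n-1}\cdot h+3^{n-1}s\,h^n .
$$
Combining these inequalities proves the lemma. ∎

## 3. The lower bound

Fix an admissible $\psi$. Then $T>0$ because $\alpha$ contains a Kähler current, and $T<\infty$ because each $\nu_E$ is bounded on $\operatorname{PSH}(X,\theta)$. By Choquet's lemma and semicontinuity of Lelong numbers, $\psi_\tau$ satisfies its own defining constraints.

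Take $D_k$ and $h$ as in (V4), and enlarge $h$ so that $h-\alpha$ is Kähler. Put $f_k(\tau)=\operatorname{vol}(\alpha-\tau D_k)$.

**Lemma 3.1.** *The functions $f_k$ decrease to a Lipschitz function $f=f_\psi$ on $[0,\infty)$, with $f(0)=V$ and $f=0$ on $[T,\infty)$. For $0<\tau<T$ we have $f(\tau)=\int_X\theta_{\psi_\tau}^n>0$. Moreover,*
$$
J(\psi)=\frac1V\int_0^\infty f(\tau)\,d\tau. \tag{4}
$$

*Proof.* Write $\beta_k=\alpha-\tau D_k$. Where $f_k>0$, we have
$$0\le-f_k'=n\langle\beta_k^{n-1}\rangle\cdot D_k\le n\langle\beta_k^{n-1}\rangle\cdot h\le n\,h^n .$$
So the decreasing limit $f$ is Lipschitz.

Let $u_{k,\tau}$ be the envelope of the nonpositive $\theta$-psh functions $u$ with $\theta_u\ge\tau[D_k]$ on $Y_k$. If it is not identically $-\infty$, it is a model potential with supremum $0$, and $\theta_{u_{k,\tau}}-\tau[D_k]$ has minimal singularities in $\beta_k$. By (3), $u_{k,\tau}$ decreases to $\psi_\tau$. For $\tau>T$, compactness therefore forces $u_{k,\tau}\equiv-\infty$ for large $k$, so $f(\tau)=0$.

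For $0<\tau<\tau'<T$ we have $\psi_\tau\ge(1-\tau/\tau')\psi_0+(\tau/\tau')\psi_{\tau'}$. Hence $\psi_\tau$ has positive mass, and by (V3) this mass is $f(\tau)$. By (V1) and (V2),
$$
\int_X\theta\wedge\theta_{u_{k,\tau}}^{n-1}-\int_X\theta_{u_{k,\tau}}^n=\langle\beta_k^{n-1}\rangle\cdot(\alpha-\beta_k)=-\frac\tau n f_k'(\tau).
$$
The functions $f_k^{1/n}$ are concave on $[0,T)$, so $f_k'\to f'$ almost everywhere there. Applying (V3) to the left side gives $J(\psi)=-V^{-1}\int_0^T\tau f'(\tau)\,d\tau$. Integration by parts gives (4). ∎

**Proof of Theorem A(1).** Fix $\tau\in(0,T)$ at which $f$ is differentiable, and put $u=\psi_\tau$. Let $Y$ dominate $Y_k$.

Every component $E$ of $D_k$ on $Y$ has $\nu_E(u)\ge\tau\nu_E(\psi)>0$. Its coefficient in $\Lambda_Y(u)$ is therefore $A(E)$, which is at least $c(\psi)\operatorname{ord}_ED_k$. Hence
$$\Lambda_Y(u)\ge c(\psi)D_k .$$

By (1), $\operatorname{vol}P_Y(u)\ge f(\tau)$. Since $\operatorname{div}_Yu\ge\tau D_k$, we also have $\operatorname{vol}(P_Y(u)-sD_k)\le f_k(\tau+s)$. Lemma 2.1 with $\gamma=-D_k$ gives
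$$
n\langle P_Y(u)^{n-1}\rangle\cdot D_k\ge\frac{f(\tau)-f_k(\tau+s)}s-Cs\qquad(0<s\le1),
$$
with $C$ independent of $Y$, $k$ and $s$. Take the lower limit over $Y$, then let $k\to\infty$, and then let $s\to0$. We obtain
$$\operatorname{Ent}(\psi_\tau)\ge-c(\psi)f'(\tau)/V .$$
Since $\int_0^Tf'=-V$, this gives $H(\psi)\ge c(\psi)$.

Now let $E$ be any divisor with $\nu_E(\psi)>0$. We have $f_k(\tau)\le\operatorname{vol}(\alpha-\tau\operatorname{ord}_E(D_k)E)$, so by (3),
$$
f(\tau)\le\operatorname{vol}(\alpha-\tau\nu_E(\psi)E). \tag{5}
$$
Together with (4), this yields
$$
\frac{A(E)}{\nu_E(\psi)}\ge\delta\,\frac{S(E)}{\nu_E(\psi)}\ge\delta\,J(\psi). \tag{6}
$$
Thus $c(\psi)\ge\delta J(\psi)$. ∎

## 4. The upper bound

**Proof of Theorem A(2).** Let $E$ have centre $x$, and let $B=\{|z|<1\}$ be a coordinate ball centred at $x$ and relatively compact in a chart. Define the extremal function
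$$
g={\sup}^*\{u\in\operatorname{PSH}(B):u\le0,\ \nu_E(u)\ge1\}.
$$
The function $\log|z|^2$ is a competitor, so $\log|z|^2\le g\le0$. Semicontinuity gives $\nu_E(g)\ge1$. Since $g/\nu_E(g)$ is also a competitor, $\nu_E(g)=1$.

Choose a function $\chi$ that is smooth on $X\setminus\{x\}$, equals $2\log|z|^2$ near $x$, and equals $1$ outside $\{|z|<1/2\}$. Put $\psi=\max(g,\chi)$ on $B$ and $\psi=1$ elsewhere. Then $\psi$ is quasi-psh, equals $g$ near $x$, and is locally bounded away from $x$.

Every quasi-psh function $u$ on $X$ becomes psh and nonpositive on $B$ after adding a bounded smooth function. The definition of $g$ therefore gives
$$u\le\nu_E(u)\,\psi+O(1)\quad\text{on }X.$$
Consequently the constraints defining $\psi_\tau$ are equivalent to the single constraint $\nu_E(u)\ge\tau$. So $f_\psi(\tau)=\operatorname{vol}(\alpha-\tau E)$, and $J(\psi)=S(E)$ by (4).

Fix $\tau\in(0,T)$ and a model $Y$ containing $E$. Write $P=P_Y(\psi_\tau)$, $\Lambda=\Lambda_Y(\psi_\tau)$ and $f=f_\psi$. The big class $\alpha-\tau E$ contains a Kähler current with analytic singularities, so $\operatorname{div}_Y\psi_\tau$ has finitely many components. Hence, for $|s|$ small,
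$$
\operatorname{div}_Y\psi_\tau-s\Lambda\ge(\tau-sA(E))E-R,
$$
where $R\ge0$ is exceptional over $X$ and does not contain $E$.

Every closed positive current in $\alpha+R$ dominates $[R]$. Therefore $\operatorname{vol}(\alpha-tE+R)=\operatorname{vol}(\alpha-tE)$ for $t\ge0$, and
$$
\operatorname{vol}(P+s\Lambda)\le f(\tau-sA(E)).
$$
By (1), equality holds at $s=0$. Both sides are differentiable there, so their derivatives agree:
$$n\langle P^{n-1}\rangle\cdot\Lambda=-A(E)f'(\tau).$$
This holds for every model containing $E$. Thus $\operatorname{Ent}(\psi_\tau)=-A(E)f'(\tau)/V$, and $H(\psi)=A(E)$. ∎

**End of the proof of Theorem A.** Part (1) gives $\delta_{\rm pp}\ge\delta$. By part (2), it remains to show that divisors centred at points suffice to compute the infimum $\delta$. This is clear for $n=1$.

For $n\ge2$, let $F\subset Y$ be a prime divisor on a model. Choose coordinates at a general point of $F$ with $F=\{z_1=0\}$. Let $E_k$ be the divisor defined by the weights $(k,1,\dots,1)$. Its centre on $X$ is a point, and $A(E_k)=kA(F)+n-1$. The pullback of $F$ dominates $kE_k$, so $S(E_k)\ge kS(F)$. Therefore
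$$
\delta_{\rm pp}\le\frac{A(E_k)}{S(E_k)}\le\frac{A(F)+(n-1)/k}{S(F)} .
$$
Let $k\to\infty$ and take the infimum over $F$. ∎

## 5. Local finite generation of minimizing valuations

From now on $X$ is projective and $\alpha=c_1(L)$ with $L$ big. We use the theory of real valuations from [JM]. For a nontrivial valuation $v$ with $A(v)<\infty$, put
$$
f_v(\tau)=\limsup_{m\to\infty}\frac{n!}{m^n}\dim\{s\in H^0(X,mL):v(s)\ge m\tau\},\qquad S(v)=\frac1V\int_0^\infty f_v .
$$
By [BlJ], $\delta=\inf_vA(v)/S(v)>0$. We say that $v$ *computes* $\delta$ if it attains this infimum.

A minimizing valuation may have a positive-dimensional centre, so the gluing in §4 is unavailable. The following theorem replaces it.

**Theorem 5.1.** *Let $v$ be a quasi-monomial valuation computing $\delta(L)$. For every affine open set $\Omega\subset X$ containing the generic point of the centre of $v$, the algebra $\operatorname{gr}_v\mathcal O(\Omega)$ is finitely generated.*

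*Moreover, there are nonzero sections $s_1,\dots,s_p$ of a line bundle, with $v(s_j)>0$, such that*
$$
w(\mathfrak b)\ge v(\mathfrak b)\,\phi_v(w),\qquad\text{where }\ \phi_v(w)=\min_j\frac{w(s_j)}{v(s_j)}, \tag{7}
$$
*for all valuations $w$ and all nonzero coherent ideals $\mathfrak b$.*

The proof adapts the special complement method of Liu–Xu–Zhuang [LXZ] and Xu–Zhuang [XZ]. We work over $X$ instead of over a point, so no positivity of $-K_X$ and no bound on $\delta$ is needed. We use three results.

**(M1)** [BCHM, Corollaries 1.4.3 and 1.3.2]. Let $(X,\Gamma)$ be klt, and fix finitely many exceptional divisors with log discrepancy less than $1$. There is a projective birational morphism $W\to X$, with $W$ $\mathbb Q$-factorial, that extracts exactly these divisors. The variety $W$ is of Fano type over $X$. So every $\mathbb Q$-divisor on $W$ has an MMP over $X$ ending with a model on which it is semiample over $X$.

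**(M2)** ACC for log canonical thresholds [HMX]. Given $n$ and $\sigma\in(0,1)$, there is $\epsilon_0\in(0,1)$ with the following property. If $N,E$ are reduced divisors on a $\mathbb Q$-factorial $n$-fold $W$ and $(W,\sigma N+(1-\epsilon_0)E)$ is lc, then $(W,\sigma N+E)$ is lc.

**(M3)** A special case of [Ch, Theorem 1.1], which extends [LXZ, XZ]. Let $W\to\Omega$ be a proper birational morphism to a normal affine variety. Let $(W,\Theta)$ be dlt, with $-(K_W+\Theta)$ ample over $\Omega$ and $\lfloor\Theta\rfloor=F_1+\dots+F_r$. Suppose that $\bigcap F_i$ is irreducible and that $v$ is monomial with respect to the $F_i$ at its generic point, with positive weights. Then $\operatorname{gr}_v\mathcal O(\Omega)$ is finitely generated.

*Proof of Theorem 5.1.* Let $r$ be the rational rank of $v$. By [JM, §3], we can choose an affine open subset $U$ of a model and a smooth morphism $z=(z_1,\dots,z_r):U\to\mathbb A^r$ such that:

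* $z^{-1}(0)$ is irreducible;
* $U^*=\{z_1\cdots z_r\ne0\}$ maps isomorphically onto an open subset of $X$;
* $v=v_a$ for some $a\in\mathbb R^r_{>0}$ with $\mathbb Q$-linearly independent entries.

Here $v_b$ denotes the monomial valuation with weights $b$ at the generic point of $z^{-1}(0)$. Fix a nonzero reduced divisor $N$ on $X$ containing $X\setminus U^*$.

**Step 1.** *There is a rational $\sigma\in(0,1)$ such that, for every $\epsilon>0$, some klt pair $(X,\Gamma_\epsilon)$ satisfies $\Gamma_\epsilon\ge\sigma N$ and $A(v)-v(\Gamma_\epsilon)<\epsilon$.*

Choose a basis $(t_i)$ of $H^0(X,mL)$ compatible with both the filtration by $v$ and the filtration by the subspaces $H^0(X,mL-jN)$ [AZ, Lemma 3.1]. Put
$$B_m=\frac1{m\,h^0(mL)}\sum_i\operatorname{div}t_i.$$
By [BlJ], $v(B_m)\to S(v)$ and $\liminf\operatorname{lct}(B_m)\ge\delta$. Also $B_m\ge\sigma_mN$, where
$$
\sigma_m=\frac{\sum_{j\ge1}h^0(mL-jN)}{m\,h^0(mL)}\longrightarrow\frac1V\int_0^\infty\operatorname{vol}(L-tN)\,dt>0 .
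$$
Fix $\sigma<\frac\delta2\lim\sigma_m$. Since $A(v)=\delta S(v)$, we may take $\Gamma_\epsilon=cB_m$, with $c<\delta$ rational and close to $\delta$, and $m$ large.

**Step 2.** *There are an lc pair $(X,\Gamma)$ with $\Gamma\ge\sigma N$ and a basis $e_1,\dots,e_r$ of $\mathbb Z^r$ with positive entries, such that each $v_{e_i}$ is an lc place and $a$ lies in the interior of $\mathcal C=\sum\mathbb R_{\ge0}e_i$.*

Take $\epsilon_0$ from (M2), and choose $\kappa\in(0,1)$ with $4\kappa A(v)<\epsilon_0$. By Kronecker's theorem, $\{qa:q\ge1\}$ is dense in $\mathbb R^r/\mathbb Z^r$. So there are $b_0,\dots,b_r\in\mathbb Z^r$ and real numbers $q_j\ge1$ such that
$$(q_j-\kappa)a\le b_j\le(q_j+\kappa)a$$
coordinatewise, and such that $0$ lies in the convex hull of the vectors $b_j-q_ja$. In particular, $a$ lies in the cone spanned by the $b_j$. Monotonicity in the weights gives, for small $\epsilon$,
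$$
A(v_{b_j})-v_{b_j}(\Gamma_\epsilon)\le(q_j+\kappa)A(v)-(q_j-\kappa)v(\Gamma_\epsilon)\le2\kappa A(v)+q_j\epsilon<\epsilon_0 .
$$
Each $v_{b_j}$ is a positive integer multiple of some $\operatorname{ord}_{E_j}$. Thus $A_{X,\Gamma_\epsilon}(E_j)<\epsilon_0$.

Use (M1) to extract the exceptional $E_j$ by $W\to X$. Let $E$ be the reduced sum of all the $E_j$ on $W$. Let $N_W$ be the strict transform of $N$ with the components of $E$ removed, and put $\Delta=\sigma N_W+E$. The crepant pullback of $\Gamma_\epsilon$ dominates $\sigma N_W+(1-\epsilon_0)E$.

Run a $-(K_W+\Delta)$-MMP over $X$, ending with $(W',\Delta')$. The crepant pullback of $(X,\Gamma_\epsilon)$ to $W'$ is klt and dominates the pushforward of $\sigma N_W+(1-\epsilon_0)E$. By (M2), $(W',\Delta')$ is lc.

Since $-(K_{W'}+\Delta')$ is semiample over $X$, we can add a general effective $\mathbb Q$-divisor to $\Delta'$ so that the pair stays lc and its log canonical class becomes $\mathbb Q$-linearly trivial over $X$. Let $\Gamma$ be the pushforward of this boundary to $X$. By the negativity lemma,
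$$
A_{W,\Delta}\ge A_{W',\Delta'}\ge A_{X,\Gamma}\ge0 .
$$
Hence $\Gamma\ge\sigma N$, and every $E_j$ is an lc place of $(X,\Gamma)$.

The function $b\mapsto A(v_b)-v_b(\Gamma)$ is convex, homogeneous and nonnegative. It therefore vanishes on the cone spanned by the $b_j$. Subdivide this cone into unimodular cones. Since $a$ lies in no rational hyperplane, it is interior to an $r$-dimensional cone $\mathcal C$ of the subdivision.

**Step 3.** *We perturb $\Gamma$ to control all its lc places.*

Let $\mathbb A^r_{\mathcal C}\to\mathbb A^r$ be the toric chart of $\mathcal C$, and put $U'=U\times_{\mathbb A^r}\mathbb A^r_{\mathcal C}$. This is a smooth affine variety. The complement of $U^*$ in $U'$ is an snc divisor $F=F_1+\dots+F_r$ with $\operatorname{ord}_{F_i}=v_{e_i}$. The intersection $\bigcap F_i\cong z^{-1}(0)$ is irreducible, and $v$ is monomial at its generic point with positive weights.

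Take a projective closure of $U'$ and resolve by blowing up in the boundary. We obtain a model $\mu:Z\to X$ containing $U'$ such that $\partial=Z\setminus U'$ is a divisor and $F+\partial$ is snc. There is an effective ample divisor $M$ supported in $\partial$: take a large multiple of the hyperplane at infinity minus a suitable exceptional divisor. Every component of $\partial$ that is not $\mu$-exceptional maps into $N$.

Write $K_Z+\Gamma_Z=\mu^*(K_X+\Gamma)$. For rational $0<t\ll s\ll1$, put
$$
\Theta=(1-t)(\Gamma_Z-sM)+tF .
$$
Then $\mu_*\Theta\ge0$ because $\Gamma\ge\sigma N$. Each $F_i$ has coefficient $1$ in $\Theta$, and $A_{Z,\Theta}\ge tA_{Z,F}$. Over $X$, the divisor $-(K_Z+\Theta)$ is $\mathbb Q$-linearly equivalent to the ample divisor $(1-t)sM-t(K_Z+F)$.

Let $R$ be a general effective $\mathbb Q$-divisor with small coefficients in this ample class, and put $\Gamma'=\mu_*(\Theta+R)$. Then
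$$K_Z+\Theta+R=\mu^*(K_X+\Gamma').$$
By Bertini's theorem, $(X,\Gamma')$ is lc. Its lc places include the $F_i$, and all of them are lc places of $(Z,F)$.

**Step 4.** *We construct a model to which (M3) applies.*

Apply (M1) to $(X,(1-\epsilon)\Gamma')$, with $\epsilon$ small, to extract exactly the exceptional $F_i$ by $W_0\to X$. Let $g:W\to X$ now denote the relative ample model of the strict transform of $R$ on $W_0$. The map $W_0\dashrightarrow W$ is a birational contraction.

Let $Z^\circ\supset U'$ be the complement in $Z$ of the exceptional components of $\partial$. The varieties $Z^\circ$ and $W_0$ have the same prime divisors, so the section algebras of $R$ over $X$ agree on them. Since $R$ is ample on $Z$, the map $Z^\circ\dashrightarrow W$ is an injective morphism. It is an open immersion by Zariski's main theorem. Its complement has codimension at least $2$, because every prime divisor of $W$ comes from $W_0$.

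Let $\Theta_W$ and $R_W$ be the closures of $\Theta|_{Z^\circ}$ and $R|_{Z^\circ}$. Both are effective, $R_W$ is $g$-ample, and
$$K_W+\Theta_W+R_W=g^*(K_X+\Gamma').$$
So $-(K_W+\Theta_W)$ is $g$-ample, $(W,\Theta_W)$ is lc, and each of its lc places is an lc place of $(Z,F)$.

Since $F+\partial$ is snc, every stratum of $F$ meets $U'$. Thus the generic point of each lc centre of $(W,\Theta_W)$ is the generic point of a stratum of $F$ in $U'$. Near such a point, $\Theta_W\ge F$ and log canonicity force $\Theta_W=F$. Hence $(W,\Theta_W)$ is dlt and $\lfloor\Theta_W\rfloor=\sum F_i$.

Every component of $\bigcap F_i$ in $W$ is an lc centre [Kol, Theorem 4.16], and therefore meets $U'$. So $\bigcap F_i$ is irreducible. By (M3), $\operatorname{gr}_v\mathcal O(\Omega)$ is finitely generated.

**Step 5.** *We prove (7).*

Let $\mathfrak a_\lambda=\{v\ge\lambda\}$ and $\mathfrak p=\{v>0\}$ in $\mathcal O(\Omega)$. Choose finitely many generators $x_i$ of $\mathfrak p$ whose initial forms generate $\operatorname{gr}_v\mathcal O(\Omega)$ over $\mathcal O(\Omega)/\mathfrak p$. Let $\mathfrak a'_\lambda$ be the ideal generated by the monomials in the $x_i$ of value at least $\lambda$.

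On $\mathcal O(\Omega)$, the valuation $v$ takes finitely many values in each bounded interval. Repeatedly subtracting initial terms therefore gives
$$\mathfrak a_\lambda=\mathfrak a'_\lambda+\mathfrak a_{\lambda'}\quad\text{for all }\lambda'\ge\lambda.$$
We now use Izumi's inequality $v\le A(v)\operatorname{ord}_{\mathfrak p}$ [JM, Proposition 5.10] and the containment $\mathfrak p^{(nk)}\subset\mathfrak p^k$ [ELS]. For large $k$ they give
$$\mathfrak a_{nkA(v)}\subset\mathfrak p^{(nk)}\subset\mathfrak p^k\subset\mathfrak a'_\lambda .$$
Thus $\mathfrak a_\lambda=\mathfrak a'_\lambda$.

Cover the closed centre of $v$ by finitely many such sets $\Omega$, and let $I$ be the finite set of all the values $v(x_i)$. Regard $\mathfrak a_\lambda$ as an ideal sheaf on $X$, and put $\phi(w)=\min_{\lambda\in I}w(\mathfrak a_\lambda)/\lambda$. The description by monomials shows that $w(\mathfrak a_\lambda)\ge\lambda\phi(w)$ for all $\lambda$. Since $\mathfrak b\subset\mathfrak a_{v(\mathfrak b)}$, we get $w(\mathfrak b)\ge v(\mathfrak b)\phi(w)$.

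Finally, choose a line bundle $\mathcal M$ such that $\mathcal M\otimes\mathfrak a_\lambda$ is globally generated for all $\lambda\in I$. Let $s_1,\dots,s_p$ list generating sections of all these sheaves. Then $\phi_v\le\phi$, which proves (7). ∎

## 6. Proof of Theorem B

### 6.1. Existence

A quasi-monomial valuation $v$ computing $\delta(L)$ exists. This follows from [BlJ, Theorem E] and [Xu, Theorem 1.1] when $L$ is ample, and from [Pe, Theorem 1.2] or [KL, Theorem 1.1] when $L$ is big.

Define $\psi=\psi_v$ using the sections from Theorem 5.1. It is admissible, and $\nu_E(\psi)=\phi_v(\operatorname{ord}_E)$. We show that $J(\psi)=S(v)$ and $H(\psi)\le A(v)$. By Theorem A, this makes $\psi$ a minimizer.

**The denominator.** The functions $A$ and $\phi_v$ are continuous on a cone of monomial valuations, and $\phi_v(v)=1$. Approximating $v$ by rational weights gives $c(\psi)\le A(v)$.

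By (7), a section $s$ with $v(s)\ge m\tau$ satisfies $\operatorname{ord}_Es\ge m\tau\nu_E(\psi)$ for every $E$. Hence $f_v\le f:=f_\psi$. By (4) and Theorem A(1),
$$
S(v)\le J(\psi)\le c(\psi)/\delta\le A(v)/\delta=S(v).
$$
So $J(\psi)=S(v)$. Since $f_v$ is monotone and $f$ is continuous, it follows that $f_v=f$ on $(0,\infty)$.

**The entropy.** Fix $\tau\in(0,T)$ at which $f$ is differentiable, and put $u=\psi_\tau$. Since $f_v(\tau)>0$, there is a nonzero $s_0\in H^0(X,m_0L)$ with $v(s_0)\ge m_0\tau$. Up to a constant, $m_0^{-1}\log|s_0|^2$ is a competitor for $u$. Thus $\operatorname{div}_Yu\le m_0^{-1}\operatorname{div}_Ys_0$ on every model.

Given any model, choose a higher model $Y_0$ and an snc divisor $\Sigma$ on it such that:

* $\Sigma$ contains the exceptional locus and $\operatorname{div}s_0$;
* $v$ is monomial, with positive weights $a$, with respect to the components $E_1,\dots,E_d$ of $\Sigma$ containing its centre.

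After a toroidal subdivision we may also assume $\phi_v(\operatorname{ord}_{E_i})>0$ for all $i$, by continuity of $\phi_v$. Put $\Lambda=\Lambda_{Y_0}(u)$. It is supported in $\Sigma$ and has coefficient $A(E_i)$ along $E_i$. Hence $v(\Lambda)=A(v)$.

Let $\rho:Y\to Y_0$ be the toroidal modification of $(Y_0,\sum E_i)$ given by a projective regular subdivision of $\mathbb R^d_{\ge0}$. We have
$$K_Y+\operatorname{red}\rho^*\textstyle\sum E_i=\rho^*\big(K_{Y_0}+\sum E_i\big),$$
and therefore
$$
\Lambda_Y(u)\le\rho^*\Lambda. \tag{8}
$$
Write $a=\sum t_ie_i$, where the $e_i$ are the primitive generators of the smallest cone containing $a$. Then
$$
v(\operatorname{div}_Yu)\ge\tau\ell_Y,\qquad\text{where }\ \ell_Y=\sum_it_i\,\phi_v(v_{e_i}).
$$
As the mesh of the subdivision tends to zero, continuity and homogeneity give $\ell_Y\to\phi_v(v)=1$.

Take $0<s<\min\{1,\tau/(2A(v))\}$ smaller than every nonzero coefficient of $\operatorname{div}_Xu$. The divisor $\operatorname{div}_Yu-s\rho^*\Lambda$ then has effective pushforward to $X$. So every section of $\lfloor m(P_Y(u)+s\rho^*\Lambda)\rfloor$ is a regular section of $mL$, and its $v$-value is at least $m(\tau\ell_Y-sA(v))$. For fine subdivisions this gives
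$$
\operatorname{vol}(P_Y(u)+s\rho^*\Lambda)\le f(\tau\ell_Y-sA(v)). \tag{9}
$$

Choose an ample class $h$ on $Y_0$ such that $h\pm\Lambda$ and $h-L$ are ample. Apply Lemma 2.1 on $Y$ with $\rho^*h$ and $\gamma=\rho^*\Lambda$. Using (1), (8) and (9), we get
$$
n\langle P_Y(u)^{n-1}\rangle\cdot\Lambda_Y(u)\le\frac{f(\tau\ell_Y-sA(v))-f(\tau)}s+Cs,
$$
where $C$ depends on $Y_0$ but not on $Y$ or $s$. Let the mesh tend to zero, and then let $s\to0$. This gives
$$
\inf_{Y\ge Y_0}\ n\langle P_Y(u)^{n-1}\rangle\cdot\Lambda_Y(u)\le-A(v)f'(\tau).
$$
The models $Y_0$ are cofinal, so $\operatorname{Ent}(\psi_\tau)\le-A(v)f'(\tau)/V$. Integrating gives $H(\psi)\le A(v)$, which proves part (1).

### 6.2. Classification

Let $L$ be ample and take $\theta$ Kähler. Any valuation $v$ computing $\delta$ is, up to scaling, the unique valuation computing the log canonical threshold of its sequence of valuation ideals [BlJ, Proposition 4.8]. It is therefore quasi-monomial by [Xu, Theorem 1.1], and $\psi_v$ is defined. By (7),
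$$\phi_v(w)=\inf\{w(\mathfrak b)/v(\mathfrak b):v(\mathfrak b)>0\},$$
so the numbers $\nu_E(\psi_v)$ do not depend on the choice of sections.

**Injectivity.** Suppose that $\psi_v$ and $\psi_{v'}$ have the same numbers $\nu_E$. By continuity, $\phi_v(v')=\phi_{v'}(v')=1$. Then (7) gives $v'(\mathfrak b)\ge v(\mathfrak b)$ for all $\mathfrak b$. By symmetry, $v=v'$.

**Surjectivity.** Let $\psi$ be a minimizer, with approximations $D_k$ as in (V4). For $l\ge k$, (3) gives
$$0\le w(D_l)-w(D_k)\le2^{-k}A(w)$$
for divisorial $w$. Retraction to a common log resolution extends this to all valuations.

The set $\{A\le1\}$ is compact in the Berkovich space of $X$ and consists of valuations [BoJ, Appendix A]. On it, $w(\psi):=\lim_kw(D_k)$ is a uniform limit of continuous functions. So it attains its maximum, which is at least $1/c(\psi)$. After rescaling we obtain a valuation $v$ with $v(\psi)=1$ and $A(v)\le c(\psi)$.

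We have $f_k(\tau)\le f_v(\tau v(D_k))$, and $v(D_k)\to1$. Thus $J(\psi)\le S(v)$. Since $\psi$ is a minimizer, Theorem A gives
$$
\delta S(v)\le A(v)\le c(\psi)=\delta J(\psi)\le\delta S(v).
$$
So $v$ computes $\delta$, and $J(\psi)=S(v)=J(\psi_v)$.

Applying (7) to $\mathcal I(2^k\psi)$ and letting $k\to\infty$ gives $\nu_E(\psi)\ge\nu_E(\psi_v)$ for all $E$. Hence $\psi_\tau\le(\psi_v)_\tau$ and $f_\psi\le f_{\psi_v}$. These two continuous functions have the same integral by (4), so they are equal.

Choose $\tau>0$ small enough that $\tau\psi$ and $\tau\psi_v$ are $\theta$-psh and $f_\psi(\tau)>0$. The Lelong numbers of the two envelopes along $E$ are then $\tau\nu_E(\psi)$ and $\tau\nu_E(\psi_v)$. The envelopes have the same positive mass, so (2) applies to them for every $\epsilon$. Since $\nu_E$ is bounded on $\operatorname{PSH}(X,\theta)$, letting $\epsilon\to0$ gives $\nu_E(\psi)\le\nu_E(\psi_v)$. ∎

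## 7. Proof of Theorem C

Let $X$ be the blow-up of $\mathbb P^2$ at two points, with exceptional curves $C_1,C_2$. Let $C_0$ be the strict transform of the line through the two points. Then
$$L=-K_X\sim3C_0+2C_1+2C_2,\qquad L^2=7,\qquad L\cdot C_i=1.$$
The volume of $L-tC_0$ is $7-2t-t^2$ on $[0,1]$ and $(3-t)^2$ on $[1,3]$. Hence $S(C_0)=25/21$, and $\delta\le21/25<1$.

Fix a Kähler form $\theta\in c_1(L)$. By [MT, Theorem 1.1], a pluricomplex Green function obtained from the continuity method satisfies
$$
G=\frac1m\log\sum_j|S_j|^2+O(1),\qquad S_j\in H^0(X,mL),\qquad\int_X\theta_G^2=0 .
$$
We show that no function with these properties is a minimizer.

Let $\mathfrak b$ be the base ideal of the $S_j$. Take a log resolution $\pi:Y\to X$ and write $\mathfrak b\mathcal O_Y=\mathcal O(-mD)$. Then $L-D$ is nef and $(L-D)^2=0$. We have $f_G(\tau)=\operatorname{vol}(L-\tau D)$, so
$$
J(G)=\frac17\int_0^1\big((1-\tau)L+\tau(L-D)\big)^2d\tau=\frac13+\frac{L\cdot(L-D)}{21}\le\frac23 .
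$$
Suppose that $G$ is a minimizer. By Theorem A,
$$
c(G)=\delta J(G)\le14/25. \tag{10}
$$
Let $E\subset Y$ compute $c(G)$, and put $a=\nu_E(G)$. Equality holds throughout (6) for $E$, and hence in (5):
$$\operatorname{vol}(L-\tau D)=\operatorname{vol}(L-\tau aE)\quad\text{for all }\tau\ge0 .$$
Differentiating at $\tau=0$ gives $L\cdot(D-aE)=0$. So the effective divisor $D-aE$ is $\pi$-exceptional.

**Case 1: $E$ is exceptional.** Then $\mathfrak b$ has finite cosupport, and its multiplicities satisfy $\sum_xe_x(\mathfrak b)=-m^2D^2=7m^2$. On a smooth surface, $e_x(\mathfrak b)\operatorname{lct}_x(\mathfrak b)^2\ge4$ [dFEM]. Since $c(G)=m\operatorname{lct}(\mathfrak b)$, we get $c(G)\ge2/\sqrt7$. This contradicts (10).

**Case 2: $E$ is a curve on $X$.** Then $a=1/c(G)>1$ by (10), and $L-aE=\pi_*(L-D)$ is nef. Thus $1-a\,E\cdot C_i\ge0$ for $i=0,1,2$. The numbers $E\cdot C_i$ are integers, so they are all nonpositive. It follows that
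$$L\cdot E=(3C_0+2C_1+2C_2)\cdot E\le0,$$
which contradicts the ampleness of $L$. ∎

## References

* [AZ] H. Abban, Z. Zhuang, *K-stability of Fano varieties via admissible flags*, Forum Math. Pi 10 (2022).
* [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
* [BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).
* [BEGZ] S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Monge–Ampère equations in big cohomology classes*, Acta Math. 205 (2010).
* [BFJ] S. Boucksom, C. Favre, M. Jonsson, *Differentiability of volumes of divisors and a problem of Teissier*, J. Algebraic Geom. 18 (2009).
* [BlJ] H. Blum, M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).
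* [BoJ] S. Boucksom, M. Jonsson, *A non-Archimedean approach to K-stability, II: divisorial stability and openness*, arXiv:2206.09492.
* [Bou] S. Boucksom, *On the volume of a line bundle*, Internat. J. Math. 13 (2002).
* [Ch] Z. Chen, *Finite generation of higher rank quasi-monomial valuations via the extended Rees algebra*, arXiv:2510.10737.
* [DDL1] T. Darvas, E. Di Nezza, C. H. Lu, *Monotonicity of nonpluripolar products and complex Monge–Ampère equations with prescribed singularity*, Anal. PDE 11 (2018).
* [DDL2] T. Darvas, E. Di Nezza, C. H. Lu, *The metric geometry of singularity types*, J. Reine Angew. Math. 771 (2021).
* [DEL] J.-P. Demailly, L. Ein, R. Lazarsfeld, *A subadditivity property of multiplier ideals*, Michigan Math. J. 48 (2000).
* [Dem] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).
* [dFEM] T. de Fernex, L. Ein, M. Mustață, *Multiplicities and log canonical threshold*, J. Algebraic Geom. 13 (2004).
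* [DZ1] T. Darvas, K. Zhang, *Twisted Kähler–Einstein metrics in big classes*, arXiv:2208.08324.
* [DZ2] T. Darvas, K. Zhang, *Demailly–Kollár continuity on klt pairs, and applications to alpha and delta invariants*, arXiv:2608.23505.
* [ELS] L. Ein, R. Lazarsfeld, K. Smith, *Uniform bounds and symbolic powers on smooth varieties*, Invent. Math. 144 (2001).
* [HMX] C. Hacon, J. McKernan, C. Xu, *ACC for log canonical thresholds*, Ann. of Math. 180 (2014).
* [JM] M. Jonsson, M. Mustață, *Valuations and asymptotic invariants for sequences of ideals*, Ann. Inst. Fourier 62 (2012).
* [KL] D. Kim, D.-W. Lee, *On the quasi-monomiality of the α- and δ-invariants*, arXiv:2604.18465.
* [Kol] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge Univ. Press, 2013.
* [LXZ] Y. Liu, C. Xu, Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. of Math. 196 (2022).
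* [MT] N. McCleerey, V. Tosatti, *Pluricomplex Green's functions and Fano manifolds*, arXiv:1807.05808.
* [Pe] J. Peng, *Asymptotics of stability thresholds*, preprint, 2025.
* [To] V. Tosatti, *Transcendental Morse inequality on Kähler manifolds*, arXiv:2608.30153.
* [WN] D. Witt Nyström, *Duality between the pseudoeffective and the movable cone on a projective manifold*, with an appendix by S. Boucksom, J. Amer. Math. Soc. 32 (2019).
* [Xia] M. Xia, *Pluripotential-theoretic stability thresholds*, arXiv:2012.12039.
* [Xu] C. Xu, *A minimizing valuation is quasi-monomial*, Ann. of Math. 191 (2020).
* [XZ] C. Xu, Z. Zhuang, *Stable degenerations of singularities*, arXiv:2205.10915.
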